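\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title{Computational Complexity of Motion Planning\\ through All Reversible Two-State Gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demaine, Grosof, Lynch, and Rudoy proved that motion planning through two-state gadgets is either in P or PSPACE-complete, provided that the gadgets are reversible, deterministic, and made of tunnels. We remove the last two hypotheses and classify every finite set of reversible two-state gadgets. Apart from gadgets that never affect tractability, there are exactly three maximal tractable families, and every other set is PSPACE-complete. In contrast to the deterministic tunnel case, interacting tunnels can be easy, and two easy gadgets can be hard together. We also show that the dichotomy does not extend to all reversible gadgets, unless NP equals P or PSPACE: motion planning with a certain reversible gadget with four states and two tunnels is NP-complete.
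\end{abstract}

\section{Introduction}

Schaefer's theorem \cite{Sch} tells the designer of a reduction exactly which Boolean constraints are hard. Demaine, Grosof, Lynch, and Rudoy \cite{DGLR} began a similar theory for problems in which one robot walks through a network of gadgets with local state. Their main theorem classifies the deterministic reversible two-state gadgets whose locations are paired into tunnels. They asked what happens for gadgets on three locations, and for reversible gadgets that are nondeterministic.

The closest later work is by Demaine, Hendrickson, and Lynch \cite{DHL}, who removed the bound on the number of states. A deterministic reversible tunnel gadget is PSPACE-complete if crossing one tunnel can change the traversability of another, and is in NL otherwise. Outside that class, some individual gadgets have been analyzed, including the nondeterministic locking 2-toggle \cite{Pull} and the zero-player 3-spinner \cite{DHHL}. It is also known that the 2-toggle simulates every reversible gadget \cite{Gizmos}. These results do not say which nondeterministic reversible gadgets are hard. In this paper we answer that question for two states.

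\subsection{Gadget model}

A \emph{gadget} has finitely many \emph{locations} and \emph{states}. We write $a_p$ for the pair of location $a$ and state $p$. A \emph{transition} $a_p\to b_q$ lets the robot enter at $a$ in state $p$ and leave at $b$, putting the gadget in state $q$. We allow $a=b$, and we allow several transitions out of the same pair. A gadget is \emph{reversible} if the reverse of every transition is a transition.

A \emph{system} consists of copies of gadgets, an initial state for each, and a partition of all their locations into \emph{hallways}. The robot moves freely within a hallway. (This is equivalent to the branching hallways of \cite{DGLR}.) For a finite set $F$ of gadgets, \emph{motion planning with $F$} asks whether the robot can get from a start hallway to a goal hallway in a given system of gadgets from $F$.

\subsection{Our results}

Theorem~\ref{thm:main} states that motion planning with any finite set of reversible two-state gadgets is in P or is PSPACE-complete, and gives an explicit criterion. Sections~\ref{sec:sensor} and~\ref{sec:hook} prove hardness for three combinations of small gadgets. Section~\ref{sec:easy} gives three polynomial-time algorithms, and Section~\ref{sec:general} shows that these cases are exhaustive.

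In view of \cite{DHL}, one might expect the same dichotomy for reversible gadgets with any number of states, at least on tunnels. Theorem~\ref{thm:four} rules this out, unless NP equals P or PSPACE, with a four-state gadget. Unlike \cite{DGLR,DHL}, we do not claim hardness for planar systems.

\section{Gadget Basics}

The transitions of a reversible gadget form an undirected graph on the pairs $a_p$. Call its components \emph{classes}, and write $a_p\sim b_q$ for pairs in the same class. We will often use the following observation.
\begin{quote}
$(*)$ If the robot re-enters a gadget at the location where it last left it, then it is in the same class as before.
\end{quote}
In particular, we may assume that any two pairs in a class are joined by a transition.

A reversible two-state gadget is therefore the same thing as a directed graph, its \emph{diagram}. The vertices are the classes, and location $a$ is an edge from the class of $a_0$ to the class of $a_1$. A loop is a location where the robot can change the state at will. Exchanging the two states reverses every edge, so we regard a diagram and its reverse as the same gadget. Parallel edges with the same direction are locations joined by a plain connection, so we keep only one of them. We discard any component that is a single non-loop edge, since that location has no transitions.

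A vertex is \emph{mixed} if it is both the head of an edge and the tail of an edge, possibly the same loop. A \emph{star} consists of edges joining a center to distinct leaves, and possibly a loop at the center. We name the following diagrams.

\begin{center}
\begin{tabular}{lp{0.72\textwidth}}
\bf Button & A single loop.\\
\bf Tripwire & A directed 2-cycle. It can always be crossed, and crossing flips the state.\\
\bf Toggle & A directed path on three vertices. It can be crossed in one direction, and crossing reverses that direction.\\
\bf Lock & Two non-loop edges that share only their head or only their tail. It can be crossed in just one state.\\
\bf Hatch & A non-loop edge $c$ with a loop $k$ at one end. It can be crossed in just one state, but the robot can change the state at $k$.\\
$L$ & A lock with a loop at one of its two outer vertices.\\
$Y$ & A non-loop edge (the \emph{stem}) with a loop (an \emph{arm}) at each end. The state selects the arm to which the stem is connected.\\
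$K_1$, $K_2$ & A tripwire with a loop at one vertex, or at both vertices.\\
$Z$ & The disjoint union of a tripwire and a hatch.
\end{tabular}
\end{center}

All components of a diagram share one state. We write $G^+$ for the disjoint union of $G$ and a button. A gadget is \emph{neutral} if it is of one of three kinds:
\begin{itemize}
\item \emph{static}: no vertex is mixed;
\item \emph{stateless}: every component is a button or a tripwire;
\item \emph{monotone}: up to reversing the whole diagram, every component is a star whose edges all point to its center.
\end{itemize}
The three tractable families are as follows.
\begin{itemize}
\item $\cT$ consists of the diagrams made of one star and any number of buttons.
\item $\cY$ consists of $Y$, $K_2$, and the diagrams made of one $K_1$ and any number of buttons.
\item $\cZ$ consists of $Z$ and $K_1$.
\end{itemize}

\begin{theorem}\label{thm:main}
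Let $F$ be a finite set of reversible two-state gadgets. If one of $\cT$, $\cY$, $\cZ$ contains all the non-neutral gadgets of $F$, then motion planning with $F$ is in P. Otherwise it is PSPACE-complete.
\end{theorem}

\subsection{Simulations and PSPACE membership}

A set $F$ \emph{simulates} a gadget $G$ if some system over $F$, with designated external locations, has for each state of $G$ a configuration allowing exactly the same sequences of traversals. Adding $G$ to $F$ then does not change the complexity.

Leaving a location unconnected deletes its edge from the diagram. Connecting two locations of a gadget \emph{identifies} their edges, tail with tail and head with head. We call any result of these operations a \emph{minor}. A gadget simulates its minors. For example, $Y$ is a minor of $K_2$. Identifying the non-loop edge of the hatch with an edge of the tripwire shows that $K_1$ is a minor of $Z$.

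Configurations have polynomial size, so motion planning is always in PSPACE by Savitch's theorem \cite{Sav}. In a reversible system the robot can retrace any walk. Hence making legal moves never changes whether the goal is reachable.

\section{Sensor and fan-in motion planning is PSPACE-complete}\label{sec:sensor}

A \emph{visit} to a subsystem is a passage through it that begins and ends at external locations. A walk is \emph{disciplined at $x$} if the visits beginning at $x$ are exactly those whose previous visit ended at $x$.

\begin{definition}
A \emph{sensor} is a system with a control tunnel $s,t$, a test tunnel $s',t'$, and two configurations, \emph{open} and \emph{shut}. Starting from the open configuration, the following must hold.
\begin{enumerate}
\item[(S1)] The robot can go from $s'$ to $t'$. It can instead go from $s$ to $t$ and leave the sensor shut.
\item[(S2)] In a walk disciplined at $t'$, no visit joins the two tunnels, and $t'$ is reached only when the control tunnel has been crossed an even number of times.
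\end{enumerate}
A \emph{fan-in} is a system with two arms and a stem. Initially the robot can go from either arm to the stem. In a walk disciplined at the stem, it can leave by an arm only if that is the arm by which it last entered.
\end{definition}

The gadget $Z$ is a sensor: the tripwire is the control tunnel, $s'=c$, and $t'=k$. The gadget $Y$ is a fan-in. So are two toggles pointing into a common hallway.

\begin{theorem}\label{thm:sensor}
If a sensor and a fan-in can be built from a set $F$ of reversible gadgets, then motion planning with $F$ is PSPACE-complete. In particular, this holds for $F=\{Z,Y\}$.
\end{theorem}

\begin{proof}
As in \cite{DHL}, we reduce from Nondeterministic Constraint Logic. An instance is an oriented cubic graph in which the edge weights at each vertex are $1,1,2$ or $2,2,2$. Edges are reversed one at a time, and every vertex must always have incoming weight at least $2$. Deciding whether a given edge can eventually be reversed is PSPACE-complete \cite{HD}.

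Let the bit $x_i$ be the orientation of edge $i$. This edge can be reversed exactly when both of its ends are satisfied by their other edges. That condition $C_i$ is a conjunction of literals and two-literal clauses, and it does not involve $x_i$.

The robot starts at a \emph{hub}. For each $i$, a \emph{corridor} leads from the hub to a hallway $V_i$ and checks the conjuncts of $C_i$ in series. A literal is checked by the test tunnel of a new sensor. A clause is checked by two test tunnels with a common entrance, whose exits are the arms of a fan-in. Each sensor starts open if its literal is true, and shut otherwise. The control tunnels of all sensors for $x_i$ are joined into a ring through $V_i$, oriented so that the robot can go around it once. The goal is the hallway $V_i$ of the target edge.

If $C_i$ holds, the robot can walk down corridor $i$, go around the ring, and retrace its moves in the corridor. This flips $x_i$. So it can imitate any legal sequence of reversals.

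Conversely, every walk is disciplined at every $t'$ and every stem, by induction on its length. Indeed, a robot beyond such a location in corridor $i$ is confined to the rest of that corridor and to ring $i$ until it returns, and $C_i$ does not involve $x_i$. Whenever the robot is outside ring $i$, all its control tunnels have been crossed with the same parity, and this parity defines the current value of $x_i$. By (S2), the robot reaches $V_i$ only when $C_i$ holds. So it makes only legal reversals, and it reaches the goal only if the target edge can be reversed.
\end{proof}

For the next pair we check clauses without a fan-in.

\begin{theorem}\label{thm:cells}
Motion planning with $\{Z,K_1^+\}$ is PSPACE-complete.
\end{theorem}

\begin{proof}
Write the tripwire of $K_1^+$ as $a,b$ and its attached loop as $k$, with $k_0\sim a_0\sim b_1$. Regard a move between $k$ and $b$ as passing through $a$.

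A \emph{cell} consists of one $K_1^+$ and three internally disjoint paths from $a$ to a new hallway. The paths are made of tripwires of $Z$ gadgets, except that the first path begins with the tripwire $a,b$. An \emph{outer corridor} leads from the hub to $k$, and an \emph{inner corridor} leads from $a$ to the button.

When the robot is outside the cell, the crossing parities of the three paths sum to zero. They thus encode bits $w$, $u$, and $u\oplus w$, each of which can be tested elsewhere by $Z$ sensors. We take the initial values to be $w=0$ and $u=1$. A robot in the cell can change $u$ freely. Moving between $k$ and $a$ requires state $0$, so it can leave with $w$ changed if and only if it can reach the button.

Use the preceding reduction, but give each occurrence of a clause $\lambda_1\vee\lambda_2$ two cells, with bits $(u_1,w_1)$ and $(u_2,w_2)$. Replace the clause by the tests $u_1=0$ and $u_2=0$ in series. For $j=1,2$:
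\begin{itemize}
\item the outer corridor of cell $j$ tests $u_{3-j}\oplus w_{3-j}=1$;
\item the inner corridor of cell $j$ tests $\lambda_j$;
\item the corridor of the variable of $\lambda_j$ also tests $w_j=0$.
\end{itemize}
No sensor has its control tunnel beyond its own test, so walks are still disciplined. Whenever the robot is at the hub, $w_j=1$ implies $\lambda_j$, and $u_j\oplus w_j=1$ for at least one $j$. Thus $u_1=u_2=0$ implies the clause, and the robot makes only legal reversals.

Conversely, suppose that the cells have their initial values and that $\lambda_1$, say, is true. The robot can set $(u_1,w_1)=(0,1)$ and then set $u_2=0$. To flip $x_i$, it does this for each clause of $C_i$, flips $x_i$, and undoes its work in the cells. The last step is possible because $C_i$ does not involve $x_i$.
\end{proof}

\section{Hooks and toggles build sensors}\label{sec:hook}

A \emph{hook} is a diagram with three edges $a,b,c$ such that, up to reversal, $b$ goes from a vertex $W$ to a vertex $U\ne W$, the tail of $a$ is $U$, and $c$ touches $W$ but not $U$. Thus
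\[
a_0,b_1\in U,\qquad b_0\in W,\qquad c_0,c_1\notin U,\qquad c_0\in W\ \text{ or }\ c_1\in W.
\]
Both $Y$ and $K_1$ are hooks, so every gadget in $\cY\cup\cZ$ has a hook minor.

\begin{theorem}\label{thm:hook}
Motion planning with any hook together with the toggle is PSPACE-complete.
\end{theorem}

Toggles give a fan-in, so by Theorem~\ref{thm:sensor} it suffices to build a sensor. Call a hook \emph{soft} if some state $p$ has both $a_p\in U$ and $c_p\in W$.

Suppose first that the hook is not soft. Then $c_0\notin W$, $c_1\in W$, and $a_1\notin U$. If $a_1\in W$, then exchanging the two states and exchanging the names $a,b$ gives a soft hook. Otherwise $U=\{a_0,b_1\}$ and $W=\{b_0,c_1\}$, and the only other possible transition joins $a_1$ to $c_0$.

In this last case we adapt the construction for forks in \cite{DGLR}. Take copies $a,b,c$ and $a',b',c'$ in state $1$, and connect $b$ to $b'$. Add toggles from $s$ to $c$, from $a'$ to $t$, from $s'$ to $c'$, and from $a$ to $t'$. The only traversals are $s\to t$ and $s'\to t'$, and each puts both hooks in state $0$. After $s\to t$, a robot entering at $t$ can only retrace that traversal. A robot entering at $s'$ can at most move from $c'$ to $a'$, where the reversed toggle stops it. The situation after $s'\to t'$ is symmetric. So this is a sensor.

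For a soft hook we proceed in three steps.
\begin{enumerate}
\item Build a \emph{latch} from two hooks (Lemma~\ref{lem:latch}).
\item Build a \emph{guard} from one hook (Lemma~\ref{lem:guard}).
\item Build a sensor from three latches and a guard (Lemma~\ref{lem:soft}).
\end{enumerate}
Every external location of a latch or guard is reached through its own toggle. The \emph{status} is the set of external locations whose toggles currently point against their initial direction.

A latch consists of a hook $M$ in state $p$ and a hook $S$ in state $1$, with their $b$ locations connected. Toggles lead from $i_1$ to $M.c$, from $i_2$ to $M.a$, from $S.a$ to $o_1$, and from $S.c$ to $o_2$.

\begin{lemma}\label{lem:latch}
A new latch allows each of the sequences
\[
\emptyset\xrightarrow{\,i_1\to o_1\,}\{i_1,o_1\}\xrightarrow{\,i_2\to o_2\,}\{i_1,o_1,i_2,o_2\}
\qquad\text{and}\qquad
\emptyset\xrightarrow{\,i_2\to o_1\,}\{i_2,o_1\}.
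\]
Suppose that the robot never enters at $i_1$ in status $\{i_2,o_1\}$, or at $o_1$ in the full status. Then these three moves and their reverses are its only moves between distinct external locations.
\end{lemma}

\begin{proof}
The first sequence uses $c_p\to b_0$ in $M$ and $b_1\to a_0$ in $S$, followed by $a_0\to b_1$ in $M$ and a move from $b_0$ to $c$ in $S$. The second uses $a_p\to b_1$ in $M$ and $b_1\to a_0$ in $S$.

An \emph{excursion} begins when the robot enters at $i_2$ in status $\{i_1,o_1\}$, and ends when it next leaves at $i_2$. Given the toggles, it suffices to show that $i_1$ is inaccessible during excursions and that $o_2$ is inaccessible outside them.

After $i_1\to o_1$, the state $q$ of $M$ is $0$, so $a_q\in U$. A visit from $o_1$ back to $o_1$ does not change $q$, by $(*)$ and because $b_0\not\sim b_1$. So an excursion enters $M$ in class $U$. By $(*)$ it stays in that class, never reaches $M.c$, and ends with $a_q\in U$ again.

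An excursion that uses $S$ first enters it and last leaves it at $b$, in the same class, so it has no net effect on $S$. Disregarding excursions, $S$ is first entered at $b_1$ and is always re-entered where it was left. So it stays in class $U$, and $S.c$ is inaccessible.
\end{proof}

A guard is a hook in state $0$, with toggles from $j$ to $b$, from $r$ to $a$, and from $c$ to $o$.

\begin{lemma}\label{lem:guard}
A new guard allows the sequence
$\emptyset\xrightarrow{\,j\to o\,}\{j,o\}\xrightarrow{\,r\to j\,}\{o,r\}$.
If the robot never enters at $o$ in status $\{o,r\}$, then these two moves and their reverses are its only moves between distinct external locations.
\end{lemma}

\begin{proof}
The sequence uses $b_0\to c_p$ and then $a_p\to b_1$. The only other move that the toggles permit is $r\to o$ in status $\emptyset$. It is impossible because, in that status, the state $q$ always satisfies $a_q\in U$. Indeed, $q=0$ initially and after $o\to j$, a visit from $j$ to $j$ preserves $q$, and a visit from $r$ stays in class $U$.
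\end{proof}

\begin{lemma}\label{lem:soft}
A sensor can be built from toggles and any soft hook.
\end{lemma}

\begin{proof}
Take latches $A,B,C$, a guard $G$, and two hallways
\[
h=\{G.j,\ A.i_2\},\qquad n=\{B.o_1,\ G.r,\ C.i_2\}.
\]
Add a toggle from $s$ to $h$. Connect $G.o$ to $A.i_1$, $A.o_1$ to $B.i_1$, and $C.o_1$ to $B.i_2$. Put $t=A.o_2$, $s'=C.i_1$, and $t'=C.o_2$. The location $B.o_2$ is a dead end.

Write $A_{xy}$ for the move $i_x\to o_y$ through $A$, and similarly for the other parts. When no toggle is reversed, the robot can enter only at $s$ or $s'$, and it has the following routes.
\begin{enumerate}
\item $s,\ h,\ G_{jo},\ A_{11},\ B_{11},\ n,\ G_{rj},\ h$. From here it can leave at $s$, or take $A_{22}$ to $t$.
\item $s,\ h,\ A_{21},\ B_{11},\ n$. Here the guard is impassable.
\item From $n$ on route 1 or 2, it can take $C_{21},\ B_{22}$ to the dead end.
\item $s',\ C_{11},\ B_{21},\ n,\ C_{22},\ t'$. At $n$ the guard is impassable.
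\end{enumerate}
After either ending of route 1, the robot can re-enter where it left, or it can follow one more route:
\begin{enumerate}
\item[5.] $s',\ C_{11},\ B_{22}$ to the dead end.
\end{enumerate}
After route 4, a disciplined robot can re-enter only at $t'$.

By Lemmas~\ref{lem:latch} and~\ref{lem:guard}, at each point of these routes the robot can only take a listed next step or take back its last step. At none of these points is it at an entrance excluded by those lemmas, so they continue to apply.

Routes 1 and 4 give (S1). No route joins the two tunnels. The control tunnel has been crossed an odd number of times exactly when route 1 stands completed to $t$, whereas route 4 requires that no toggle be reversed. This gives (S2).
\end{proof}

This completes the proof of Theorem~\ref{thm:hook}. We also need two gadgets that simulate a toggle using several copies.

\begin{lemma}\label{lem:toggles}
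Each of $L$ and $Y^+$ simulates a toggle.
\end{lemma}

\begin{proof}
The classes of $L$ are $\{k_0,k_1,b_1\}$, $\{b_0,c_0\}$, and $\{c_1\}$. Take two copies in opposite states, connect their $b$ locations, and connect their $k$ locations. The robot can enter only at the $c$ location of the copy in state $0$. At $k$ it can set both states, but the copy through which it returns to $b$ is then in state $1$. So it can leave at either $c$ location, and doing so puts that copy in state $0$ and the other in state $1$. This is a toggle.

For $Y^+$, take copies $E_1,E_2,M,X$. One arm of $E_i$ is the external location $s_i$. The other arms of $E_1$ and $E_2$ lie in a middle hallway, together with the button of $X$. Connect the stem of $E_i$ to arm $i$ of $M$, the stem of $M$ to the stem of $X$, and arm $i$ of $X$ to the button of $E_i$.

To pass between the arms of $E_i$, the robot must go to the stem and press the button of $E_i$ before returning. Since $M$ is a fan-in, this is possible exactly when $X$ selects arm $i$. A trip to an arm of $X$ and back does not change $X$, so $X$ can be changed only in the middle hallway. Hence the robot can reach the middle from $s_i$ exactly when $X$ selects $i$, and it can then leave at either $s_j$, with $X$ selecting $j$. This is again a toggle.
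\end{proof}

\section{Three families are in P}\label{sec:easy}

\begin{lemma}\label{lem:neutral}
If motion planning with a set of reversible gadgets is in P, then it remains in P when neutral gadgets are added.
\end{lemma}

\begin{proof}
The traversals of a static or stateless gadget never change and are symmetric, so we replace it by plain connections. We do the same for a monotone gadget in state $1$, which can make any of its traversals while staying in state $1$.

A monotone gadget in state $0$ can be entered only at a loop. Ignore these gadgets, and test whether one of their loops is reachable. If so, the robot can go there, set that gadget to state $1$, and retrace its other moves, so we change the initial state to $1$ and repeat. If not, the ignored gadgets can never be used.
\end{proof}

\begin{theorem}\label{thm:T}
Motion planning with gadgets from $\cT$ is in P.
\end{theorem}

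\begin{proof}
Mark the start hallway. \emph{Activate} a gadget if some location of its star is in a marked hallway, and either that location leads to the center in the initial state or the gadget has a button in a marked hallway. Then mark the hallways of all locations of the star. Repeat as long as possible.

We maintain a reachable configuration, with the robot at the start and the unactivated gadgets unchanged, from which every marked hallway can be reached through activated gadgets. When an activation needs a button, the robot walks there, presses it, and retraces its walk. So all marked hallways are reachable. At the end, a robot in the marked hallways can neither cross nor change an unactivated gadget, so it cannot leave them.
\end{proof}

\subsection{The family $\cY$}

We treat $Y$ as $K_2$ with one tripwire location left as a dead end. Every gadget then has a tripwire $a,b$, and it has either two attached loops (\emph{arms}) and no buttons, or one arm and any number of buttons. Number the arms so that arm $q$ is in the class of $a_q$. All transitions are composed of three elementary moves:
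\begin{itemize}
\item cross the \emph{tripwire edge} between $a$ and $b$, flipping the state;
\item cross the \emph{arm edge} between $a$ and arm $q$, in state $q$;
\item change the state at an arm or a button.
\end{itemize}
These edges form a multigraph $H$ on the hallways. Two arm edges of the same gadget are \emph{partners}. The algorithm grows a tree and contracts cycles, in the spirit of Edmonds's matching algorithm \cite{Edm}.

\begin{lemma}\label{lem:contractY}
Suppose that the robot can make a nonempty closed walk that traverses distinct gadgets, each between two distinct locations. It can do so in such a way that, afterwards, deleting these gadgets and merging the hallways of all their non-button locations does not change the answer.
\end{lemma}

\begin{proof}
Call a gadget on this cycle \emph{ready} if its traversal is possible in both directions. Each traversal can leave its gadget ready. So after one trip the robot can move around the cycle in either direction and keep all of them ready. It suffices to show that it can also move between the cycle and any non-button location of these gadgets, in either direction, leaving them all ready.

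If the cycle joins $a$ to $b$, then both states are ready. The robot can always go from an arm to $a$. It can go from $a$ to an arm after circling once, if necessary, to flip the state.

Otherwise, by symmetry, the cycle joins $a$ to arm $0$, and the ready state is $0$. From $b$, or from arm $1$ if there is one, the robot moves to $a$ in state $1$. It follows the rest of the cycle to arm $0$ and resets the state there. The reverse of this walk gives the opposite direction.

So the original system can imitate the merged one. The converse is immediate.
\end{proof}

\begin{theorem}\label{thm:Y}
Motion planning with gadgets from $\cY$ is in P.
\end{theorem}

\begin{proof}
We maintain an explicit configuration and a subtree $T$ of $H$ that contains the robot and contains no two partners. Let $R$ be its vertex set. Initially $T$ is a single vertex.

For a gadget $g$ whose location $a$ is in $R$, let $\sigma(g)$ be the state it would have after the robot walked along $T$ to $a$. This is the current state, flipped if the tripwire edge of $g$ is in $T$ and $b$ is its end nearer the robot. Moves along $T$ preserve $\sigma$. We require that $\sigma(g)=q$ whenever $T$ contains arm edge $q$ of $g$. The robot can then walk anywhere in $T$.

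\emph{Growing.} Let $e$ be an edge with exactly one end in $R$. Add it to $T$ if it is a tripwire edge. If it is arm edge $q$ of $g$, add it provided that its partner is not in $T$, and that either $\sigma(g)=q$ or $g$ has an arm or a button in $R$. In the latter case the robot first walks there to set the state.

\emph{Inserting.} Let $e\notin T$ have both ends in $R$, and consider the cycle in $T+e$. Suppose that it contains a partner $e'$ of $e$. Then the robot walks to the arm of $e$ and sets the state, and we \emph{swap}, replacing $T$ by $T-e'+e$. The edges $e$ and $e'$ share the end $a$, and the robot is in the component of $T-e'$ that does not contain $a$. Hence:
\begin{quote}
$(\dagger)$ A swap does not change which end of any other tree edge is nearer the robot, and so it preserves $\sigma$ for all other gadgets.
\end{quote}
If the cycle contains no partner of $e$, the robot can walk around it. It starts at the arm or $b$ end of $e$, setting the state there if it is an arm. It follows $T$ to $a$ and returns along $e$. Edges of one gadget share an end, so they are consecutive on this walk and form one traversal. We apply Lemma~\ref{lem:contractY} and restart with fewer gadgets.

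\emph{Finding a contraction.} Suppose that $T$ cannot grow and that every possible insertion is a swap. Let $e_1,\dots,e_r$ be the non-tree edges within $R$, with partners $e'_1,\dots,e'_r\in T$. Let $N_{ij}=1$ if $e'_j$ lies on the cycle in $T+e_i$, and $N_{ij}=0$ otherwise. Thus $N_{ii}=1$. The fundamental cycles are a basis of the cycle space over $\mathbb F_2$. So replacing $e'_i$ by $e_i$ for all $i$ in a set $J$ gives a tree exactly when the principal submatrix $N_J$ is nonsingular over $\mathbb F_2$.

If the digraph of off-diagonal entries of $N$ has a cycle, let $J$ be a shortest one. Then $\det N_J=1+1=0$, so inserting these edges one at a time must lead to a contraction. If the digraph is acyclic, every principal submatrix has determinant $1$, so every set of swaps gives a tree. In that case we stop, and accept if and only if the goal is in $R$. The running time is polynomial.

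\emph{Correctness on stopping.} We show that the robot cannot leave $R$. Follow an arbitrary walk of elementary moves. Whenever the robot is about to go from an arm to $a$ along a non-tree edge, swap that edge into $T$. This is possible: $a$ is in $R$ because $T$ could not grow, and every set of swaps gives a tree. We claim that every move is then along $T$, and that each $g$ with $a\in R$ satisfies two invariants.
\begin{enumerate}
\item If $g$ has two arms, its arm edge $q$ is in $T$, and the robot is on the same side of that edge as $a$, then $\sigma(g)=q$.
\item If $g$ has no arm or button in $R$, then $\sigma(g)$ has not changed.
\end{enumerate}
All tripwire edges that meet $R$ are in $T$, so we need only check moves from $a$ to an arm. If $g$ has an arm edge in $T$, then by (1) it is the only one available. If $g$ has none, then no arm of $g$ is in $R$. Since $T$ could not grow, $g$ also has no button in $R$, and $\sigma(g)$ matched no arm. By (2) it still matches none.

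The invariants survive moves along $T$, since crossing arm edge $q$ requires state $q$. They survive swaps by $(\dagger)$, and because a swap at $g$ happens with the robot on the arm side. Finally, a gadget as in (1) has no buttons. Each of its arms in $R$ lies on the side away from $a$, because swapping gives a tree. So changing its state at an arm does not violate (1).
\end{proof}

\subsection{The family $\cZ$}

Since $K_1$ is a minor of $Z$, it suffices to treat $Z$. We do so in a form that also serves Section~\ref{sec:four}. Let $Z_m$ have locations $a,b,c,k$ and states $\mathbb Z/2m$. Put $I=\{0,\dots,m-1\}$. The transitions are
\[
a_p\leftrightarrow b_{p+1}\quad\text{for all }p,
\qquad
c_p\leftrightarrow k_p\ \text{ and }\ c_p\leftrightarrow k_{p+m}\quad\text{for }p\in I.
\]
Call $a,b$ the \emph{counter} and $c,k$ the \emph{hatch}. In effect, the hatch can be crossed when the state is in $I$, and the robot may add $m$ to the state at $k$. Exactly one of $p$ and $p+m$ lies in $I$, so it can always go from $k$ to $c$. Note that $Z_1=Z$.

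\begin{theorem}\label{thm:Z}
Motion planning with $Z_m$ is in NP for every $m$, and in P for $m=1$.
\end{theorem}

A \emph{room} is a connected component of the graph whose vertices are the hallways and whose edges are the counters. Let $T$ be a tree of rooms joined by hatches, containing the start. Call $T$ \emph{explorable} if each of its rooms is reachable without using any other hatch.

\begin{lemma}\label{lem:contractZ}
Let $T$ be explorable, and let a hatch outside $T$ have both ends in rooms of $T$. Complete it to a cycle $C$ of hallways, using counters and hatches of $T$. Replacing each gadget whose hatch is on $C$ by two plain connections does not change the answer.
\end{lemma}

\begin{proof}
Every walk in the old system is possible in the new one. For the converse, orient $C$ so that the extra hatch goes from $k$ to $c$. The robot walks within $T$ to $c$, then within $T$ to $k$, and then crosses to $c$. The last crossing of every hatch on $C$ was now forward.

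From here on, these hatches can be crossed forward whenever we wish. A crossing from $k$ to $c$ is always possible. Just after a crossing from $c$ to $k$, the robot may add $m$ or not, and one of these choices makes the next crossing possible. It can imitate a backward crossing by going forward around the rest of $C$ and then making $2m-1$ full turns. This crosses each counter on $C$ exactly $2m$ times, so it disturbs no other gadget.

Thus the old system can imitate the new one from the configuration reached. That configuration is also reachable in the new system, so by reversibility the answers agree.
\end{proof}

Now confine the robot to a tree $T$ of rooms. It always re-enters a room $j$ where it left, so its moves in $j$ form a single walk. Close this walk along a fixed spanning tree of $j$, and let $z_j$ be the resulting circulation modulo $2m$. A robot in $j$ can change $z_j$ to any circulation and finish at any hallway of $j$.

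\begin{lemma}\label{lem:tests}
Each hatch of $T$ can be crossed always, never, or exactly when a \emph{test} $z_j(e)\in I+\tau$ holds. In the last case, $e$ is the counter of the same gadget, it lies in a room $j$ on the $c$ side of the hatch, and $\tau$ is a constant computable in polynomial time.
\end{lemma}

\begin{proof}
Suppose that the counter is not on the $c$ side. Then the state is frozen while the robot is on that side. The hatch can never be crossed if the robot starts on that side with the state outside $I$, and it can always be crossed otherwise.

Suppose that the counter is on the $c$ side. A trip to the $k$ side and back must add $m$ an even number of times. If the robot starts on the $k$ side, the parity of its additions before the first crossing is also forced. So at each crossing the state equals a fixed constant plus the net flow on $e$. When the robot stands at this hatch, both ends of its walk in $j$ are determined, so that flow differs from $z_j(e)$ by a constant.
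\end{proof}

Let $t$ be a leaf of $T$. A leaf $j\ne t$ is \emph{removable} if some circulation $z_j$ satisfies all the tests on $z_j$ that are carried by edges of the current tree. A \emph{peeling} deletes removable leaves one at a time until only $t$ remains.

\begin{lemma}\label{lem:peel}
Suppose that $T-t$ is explorable, that $t$ is on the $k$ side of its hatch, and that this hatch is not of the ``never'' kind. Then $t$ is reachable within $T$ if and only if $T$ has a peeling. If a peeling exists, then deleting removable leaves in any order finds one.
\end{lemma}

\begin{proof}
Any tests on $z_t$ are carried by edges of $T-t$. They hold until $t$ is reached, because $T-t$ is explorable, so we ignore them.

Suppose that $t$ is reachable. By reversibility, some walk visits all the other rooms and then ends on entering $t$. Order the rooms by their last visits. Room $j$ and the later rooms form a subtree in which $j$ is a leaf. The robot crosses every edge of this subtree while $z_j$ has its final value. So this order is a peeling.

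For the converse we use induction on the size of $T$, starting from any configuration from which $T-t$ is explorable. Let $j$ be the first leaf of a peeling. The robot walks to $j$ and sets $z_j$ to satisfy all its tests. If $j$ is adjacent to $t$, we are done. Otherwise the robot steps to the neighbor of $j$. Before the change of $z_j$, there was a walk from $j$ to each room of $T-t$. Deleting the visits to $j$ from these walks leaves walks that are legal now, since every test on $z_j$ holds. So $T-j-t$ is explorable from the new configuration. Drop the tests on $z_j$ and apply induction to $T-j$.

Finally, consider any subtree that contains $t$ and another room. Its earliest room in a fixed peeling of $T$ is a removable leaf of the subtree. So deleting removable leaves never gets stuck.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Grow an explorable tree $T$ from the start room, and accept once it contains the goal. Consider a hatch outside $T$.
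\begin{itemize}
\item If both its ends are in $T$, apply Lemma~\ref{lem:contractZ} and restart with fewer gadgets.
\item If only its $k$ end is in $T$, add the hatch and the new room.
\item If only its $c$ end is in $T$, add them provided that the new room is reachable according to Lemmas~\ref{lem:tests} and~\ref{lem:peel}.
\end{itemize}
If no step applies, the robot can never make a first crossing of a hatch outside $T$, and we reject.

There are polynomially many steps. An accepting run is certified by its steps, its peelings, and a circulation for each removed leaf. So the problem is in NP. For $m=1$, removability is a system of linear equations over $\mathbb F_2$, and the whole algorithm runs in polynomial time.
\end{proof}

\section{General hardness characterization}\label{sec:general}

It remains to show that the hard and easy cases cover all diagrams. A component is \emph{active} if it has a mixed vertex. Identifying all the edges of an active component turns it into a button. An inactive component is bipartite and contains a lock. If it is not a star, it contains a path with three edges.

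A \emph{gate} at a vertex $v$ is a pair $(c,d)$ of edges at $v$ such that $c$ is not a loop and $d$ avoids the other end of $c$. The gate is \emph{positive} if $v$ is the head of $c$, and \emph{negative} otherwise. Locks and hatches are gates. All gates of a star are at its center.

\begin{lemma}\label{lem:nohook}
A gadget with no hook minor is neutral or belongs to $\cT$.
\end{lemma}

\begin{proof}
Let $u$ be a mixed vertex and $w$ a neighbor of $u$. Every edge at $w$ touches $u$, since otherwise there is a hook. If $u$ and $w$ lie on a 2-cycle, the same holds with their roles exchanged. So every active component is a star or a tripwire. We may assume that one exists, since otherwise the gadget is static.

Suppose that some component is a tripwire. Given a gate $(c,d)$, identifying $c$ with an edge of the tripwire would give a hook. So there is no gate, and the gadget is stateless.

Suppose that no component is a tripwire. If all gates have the same sign, the gadget is monotone. If all gates are at one vertex, it belongs to $\cT$. Otherwise there are a positive gate $(c,d)$ at $v$ and a negative gate $(c',d')$ at $w\ne v$. We find a hook minor.

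If $v$ and $w$ are in the same component, that component is inactive and is not a star. Take a three-edge path in it, and identify an end edge with a button made from an active component. This gives $L$, which is a hook.

If they are in different components, identify $c$ with $c'$. The result is an edge from $w$ to $v$, where $d$ avoids $w$ and $d'$ avoids $v$. If $v$ was mixed, we could have chosen $d$ with tail $v$, which gives a hook. The case that $w$ was mixed is symmetric. Otherwise both components were inactive, and identifying $d$ with a button made from a third component gives a hook.
\end{proof}

\begin{lemma}\label{lem:notoggle}
A gadget that does not simulate a toggle is neutral, or belongs to $\cY\cup\cZ$, or has both $Z$ and $K_1^+$ as minors.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:toggles}, none of the toggle, $L$, and $Y^+$ is a minor. Consequently, two different components of a minor cannot contain either of the following.
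\begin{enumerate}
\item[(a)] A hatch and a gate $(c,d)$ of the opposite sign. Identifying the loop with $d$ would give a toggle.
\item[(b)] A lock and a tripwire. Identifying one edge of each would give a toggle.
\end{enumerate}
There is no directed path on three vertices. So, ignoring loops, each component is a 2-cycle or has only sources and sinks. In the second case, excluding $L$ shows that a neighbor of a looped vertex has no other non-loop edge. Hence every component is one of the following: inactive, a button, a tripwire, $K_1$, $K_2$, $Y$, or a looped star whose edges all point in or all point out. Use the first of these cases that applies.

\emph{Some component is $Y$ or $K_2$.} Another active component would give $Y^+$. An inactive one would violate (a), because $Y$ contains hatches of both signs. So the gadget is $Y$ or $K_2$.

\emph{Some component is $K_1$.} It contains hatches of both signs, so by (a) the other components are buttons and tripwires. If one is a tripwire, both $Z$ and $K_1^+$ are minors. Otherwise the gadget belongs to $\cY$.

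\emph{Some component is a tripwire.} By (b), the others are buttons, tripwires, and hatches. If there is no hatch, the gadget is stateless. Otherwise it is $Z$, or a third component makes $Z^+$ a minor, and then $Z$ and $K_1^+$ are minors.

\emph{Every component is inactive, a button, or a looped star.} If there is no loop, the gadget is static. If all gates have the same sign, it is monotone. Suppose instead that there are a loop and two gates of opposite signs. If the gates are in one component, it is inactive and is not a star, and we obtain $L$ as in Lemma~\ref{lem:nohook}. If they are in different components and one of these is a looped star, then (a) is violated. If both components are inactive, identifying the loop with the edge $d$ of one gate makes that gate a hatch, and (a) is violated again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomial cases follow from Lemma~\ref{lem:neutral} and Theorems~\ref{thm:T}, \ref{thm:Y}, and~\ref{thm:Z}. So suppose that no one family contains all the non-neutral gadgets of $F$.

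First suppose that some non-neutral gadget belongs to none of the families. By Lemma~\ref{lem:nohook} it has a hook minor. If it simulates a toggle, Theorem~\ref{thm:hook} applies. If it does not, Lemma~\ref{lem:notoggle} and Theorem~\ref{thm:cells} apply.

Otherwise each non-neutral gadget belongs to some family. If one is in $\cT$, its star has non-loop edges in both directions, so it contains a toggle. Another gadget is then in $\cY\cup\cZ$ and has a hook minor, so Theorem~\ref{thm:hook} applies. If none is in $\cT$, then $F$ contains $Z$ and a gadget of $\cY$ other than $K_1$. That gadget has $Y$ or $K_1^+$ as a minor, so Theorem~\ref{thm:sensor} or~\ref{thm:cells} applies.
\end{proof}

\subsection{Applications}

We record the answers, for two states, to the questions of \cite{DGLR} about three locations and two tunnels. Both are read off from Theorem~\ref{thm:main}.

\begin{corollary}
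Motion planning with a reversible two-state gadget on three locations is PSPACE-complete if the gadget is a hook other than $Y$ and $K_1$, and is in P otherwise.
\end{corollary}

The hard cases include the 3-spinner, whose diagram is a directed triangle. Compare the zero-player result in \cite{DHHL}.

\begin{corollary}
Motion planning with a reversible two-state gadget on two tunnels is PSPACE-complete if the tunnels are
\begin{itemize}
\item a toggle together with a toggle, lock, tripwire, or hatch;
\item a tripwire and a lock; or
\item a hatch together with a lock or hatch that is open in the opposite state.
\end{itemize}
It is in P otherwise.
\end{corollary}

The criterion of interacting tunnels from \cite{DHL} thus depends on determinism. The tunnels of $Z$ interact, and yet $Z$ is in P. Giving $Z$ a second tripwire makes it PSPACE-complete.

\section{Four states give an NP-complete gadget}\label{sec:four}

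\begin{theorem}\label{thm:four}
Motion planning with the reversible four-state two-tunnel gadget $Z_2$ is NP-complete.
\end{theorem}

\begin{proof}
Membership is Theorem~\ref{thm:Z}. For hardness we reduce from Exact Cover by 3-Sets, which is NP-complete even when each element lies in at most three sets \cite[problem SP2]{GJ}.

Build one room, with a hallway for each set, a hallway for each element, and a root where the robot starts. From each set, direct a counter to each of its three elements and a fourth counter to the root. These gadgets start in state $0$. From each element, direct two counters in series to the root, starting in states $0$ and $3$. Join the hatches of all the gadgets in series, each directed from $c$ to $k$, to form a corridor from the root to the goal.

As in Lemma~\ref{lem:tests}, a trip into the corridor and back changes no state. The robot can produce any circulation modulo $4$ in the room. So the goal is reachable if and only if some circulation puts every gadget in state $0$ or $1$.

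For such a circulation, the four edges leaving a set carry values in $\{0,1\}$ whose sum is $0$ modulo $4$. They are therefore all $0$ or all $1$. The two counters leaving an element carry a common value in $\{0,1\}\cap\{1,2\}=\{1\}$. At most three edges enter the element, so exactly one of them carries $1$. Hence the sets that carry $1$ form an exact cover. Conversely, an exact cover gives such a circulation, since conservation at the root follows from conservation at all other hallways.
\end{proof}

\section{Open Problems / Conclusion}

For reversible gadgets, the dichotomy between P and PSPACE-complete holds with two states. It fails with four states, unless NP equals P or PSPACE. The following questions are not settled here.
\begin{itemize}
\item Does the dichotomy hold for reversible gadgets with three states?
\item What is the classification for planar systems? Our algorithms apply to them, but our hardness constructions may have crossings. The pair $\{Z,Y\}$, with the tunnels of $Z$ not crossing, is a natural first case.
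\item Is motion planning with every two-state gadget, reversible or not, in P, NP-complete, or PSPACE-complete?
\end{itemize}

\end{document}
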